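\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{rmks}{\begin{trivlist}\item[]{\bf Remarks:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{{\rm P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}
\title{Spinors, torsion points and rank $2$ Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
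On a compact Riemann surface, the moment map of a symplectic representation turns a holomorphic spinor into a Higgs field. Gaiotto \cite{Ga} observed that the Higgs bundles obtained in this way form an isotropic, and in good cases Lagrangian, subvariety of the moduli space. The moduli space is fibred by abelian varieties, and a first step towards finding the mirror of such a subvariety is to know how it meets a generic fibre. We study this intersection for $SL(2,\C)$ and its irreducible symplectic representations $S^m\C^2$, $m$ odd. The fibres are then Prym varieties.

Hitchin \cite{H} showed that the intersection is empty for $m=1$ and is given by the $3$-torsion points for $m=3$. Proposition 3 of \cite{H} asserts that for every odd $m$ the points of order $m$ come from spinors, and the remark after it asks whether $m$-torsion is also necessary when $m>3$. Later work has proved the isotropy in great generality \cite{GR},\cite{Li} and has studied the subvariety for other groups and targets \cite{Br},\cite{CHY}, but we know of none which returns to this question.

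We shall see that the pattern stops at $m=3$. Take any curve of genus $g\ge 2$, any spin structure and any odd $m\ge 5$. Our main result, Theorem \ref{main}, says that over a Zariski open subset of the base {\it the intersection consists of the origin and a non-empty finite set of points of infinite order}. The number of these points is at least
$$\kappa\binom{2g-4}{g-2}\left(3^{2g}+5^{2g}+\dots+(m-2)^{2g}\right),$$
where $\kappa=2^{g-1}$ for a hyperelliptic curve and $\kappa=\binom{2g-2}{g-1}$ otherwise. So $m$-torsion is not necessary. It is not sufficient either: the proposition just quoted fails for $m\ge 5$, and we locate the gap in its proof at the end of the paper.

The result for $m=3$ does extend to torsion of every order, but in another direction. The moment map of a binary cubic is its Hessian, and it is the Hessian which generalizes. We prove in Theorem \ref{hess} that, for every smooth spectral curve and every $n\ge 3$, a Higgs bundle $(V,\Phi)$ is an $n$-torsion point if and only if $\Phi^{n-2}$ is the Hessian of a section of $S^nV\otimes K^{(n-2)/2}$.

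Both halves of the main theorem come from letting the spectral curve break into two copies of the base curve. A monodromy argument lets us move a torsion point to a direct sum $N\oplus N^{-1}$, near which we can show that it has no spinors. Near other direct sums we construct spinors by perturbation and count the resulting points. This treats one order of torsion at a time. To exclude all orders on a single Zariski open set we use the $\C^*$-action together with the relative Manin--Mumford theorem of Gao and Habegger \cite{GH}.

\section{The setting}
Throughout, $\Sigma$ is a compact Riemann surface of genus $g\ge 2$ with Jacobian $J$, and $K^{1/2}$ is a fixed square root of its canonical bundle. {\it Generic} means outside a proper Zariski closed subset.

\subsection{Spectral curves}
Let $B=H^0(\Sigma,K^2)$ and let $B^{\circ}$ be the set of differentials with simple zeros. For $q\in B^{\circ}$ the equation $x^2=q$ defines a smooth double cover $\pi:S\to\Sigma$ with involution $\sigma$. Its Prym variety
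$$P_q=\{U:\sigma^*U\cong U^{-1}\}=\ker\Nm$$
is an abelian variety of dimension $3g-3$. Setting $V=\pi_*U\otimes K^{1/2}$ and $\Phi=\pi_*x$ identifies $P_q$ with the set of $SL(2,\C)$-Higgs bundles with $-\det\Phi=q$ \cite{NH},\cite{BNR}. These are stable and $\Phi$ is nowhere zero. The $P_q$ form an abelian scheme $\cP\to B^{\circ}$, open in the moduli space of Higgs bundles.

\subsection{The moment map}\label{moment}
Let $m$ be odd and let $\langle\ ,\ \rangle$ be the invariant symplectic form on $S^m\C^2$. In the standard basis $H,E,F$ of the Lie algebra the moment map is $\mu(\psi)=aH+bE+cF$, where
\begin{equation}
a=\tfrac12\langle H\psi,\psi\rangle,\qquad b=\langle F\psi,\psi\rangle,\qquad c=\langle E\psi,\psi\rangle,
\label{mu}
\end{equation}
and $-\det\mu(\psi)=a^2+bc$. Let $e_j$, for $j$ odd and $|j|\le m$, be a basis with $He_j=je_j$. Then $\langle e_i,e_j\rangle\ne 0$ exactly when $i+j=0$.

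A {\it spinor} is a holomorphic section $\psi$ of $S^mV\otimes K^{1/2}$. If $V=N\oplus N^{-1}$ then $\psi=\sum\psi_je_j$ with $\psi_j$ a section of $N^jK^{1/2}$, and $b,c$ are sections of $N^2K$, $N^{-2}K$.

Let $\cG_m\subset\cP$ be the set of points for which $\Phi=\mu(\psi)$ for some spinor, and put $\cG_m(q)=\cG_m\cap P_q$. The set $\cG_m$ is constructible and invariant under rescaling $\Phi$. Its closure is isotropic (\cite[Section 2]{H}, \cite[Theorem 1.3]{GR}, \cite[Proposition 4.1]{Br}) and so has dimension at most $3g-3$. Hence for generic $q$ the set $\cG_m(q)$ is finite, has constant cardinality, and is unchanged on replacing $\cG_m$ by its closure.

For $m\ge 3$ the origin of $P_q$ always lies in $\cG_m(q)$. Indeed, take $N=K^{1/2}$ and $\psi=\lambda e_{-1}+\lambda' qe_3$. For suitable constants $\lambda,\lambda'$, (\ref{mu}) gives $\mu(\psi)=qE+F$.

\section{Torsion points and the Hessian}
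Regard $S^n\C^2$ as the forms of degree $n$ in $X,Y$, so that $\Phi$ is a section of $S^2V\otimes K$. The Hessian $\Hess f=f_{XX}f_{YY}-f_{XY}^2$ is an equivariant quadratic map $S^n\C^2\to S^{2n-4}\C^2$. For linear forms $l,l'$,
\begin{equation}
\Hess(\lambda l^n+\lambda' l'^n)=n^2(n-1)^2\lambda\lambda'(l\wedge l')^2(ll')^{n-2}.
\label{hessformula}
\end{equation}

\begin{lemma}\label{forms}
Let $n\ge 3$ and suppose $\Hess f$ is a non-zero multiple of $(XY)^{n-2}$. Then $f$ is a linear combination of $X^n$ and $Y^n$, or $n$ is even and $f$ is a multiple of $(XY)^{n/2}$.
\end{lemma}
\begin{prf} Put $\phi(X)=f(X,1)$. On $Y=1$,
$$\Hess f=(n-1)\left(n\phi\phi''-(n-1)\phi'^2\right)=n^2(n-1)\phi^{2-1/n}(\phi^{1/n})''.$$
If $\phi(0)\ne0$ then $\phi^{1/n}$ is linear modulo $X^n$, so $f=l^n+\lambda X^n$, and (\ref{hessformula}) makes $l$ a multiple of $Y$. The same argument applies if $Y$ does not divide $f$. If $XY$ divides $f$ and $X^i$ is the lowest power of $X$ in $f$, then the lowest power in $\Hess f$ is $X^{2i-2}$, so $i=n/2$. Likewise $Y^{n/2}$ divides $f$.
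\end{prf}

\begin{thm}\label{hess}
Let $q\in B^{\circ}$, let $U\in P_q$ correspond to $(V,\Phi)$, and let $n\ge 3$. Then $U^n$ is trivial if and only if $\Phi^{n-2}=\Hess f$ for some $f\in H^0(\Sigma,S^nV\otimes K^{(n-2)/2})$. Here the power of $\Phi$ is taken in the symmetric algebra of $V$.
\end{thm}
\begin{prf} Put $L=U\pi^*K^{1/2}$. The kernel of $\pi^*V\to L$ is an eigenline bundle of $\Phi$ and defines a nowhere vanishing section $l$ of $\pi^*V\otimes L$. Up to non-zero constants $l\wedge\sigma^*l=x$ and $l\cdot\sigma^*l=\Phi$.

If $u$ trivializes $U^{-n}$ then $ul^n$ is a section of $\pi^*(S^nV\otimes K^{n/2})$. The section
$$f=\frac{ul^n-\sigma^*(ul^n)}{x}$$
is holomorphic and $\sigma$-invariant, so it descends to $\Sigma$. By (\ref{hessformula}) a constant multiple of it has Hessian $\Phi^{n-2}$.

Conversely, suppose $\Hess f=\Phi^{n-2}$. The two alternatives in Lemma \ref{forms} are closed conditions, so one of them holds everywhere away from the zeros of $q$. In the second case $f/\Phi^{n/2}$ would be a non-zero holomorphic section of $K^{-1}$, since $\Phi$ is nowhere zero. Therefore $\pi^*f=vl^n+\sigma^*(vl^n)$, where $v$ is a meromorphic section of $U^{-n}\pi^*K^{-1}$ which is holomorphic where $x\ne0$. By (\ref{hessformula}), $(xv)\,\sigma^*(xv)$ is a non-zero constant. Thus $xv$ does not vanish where $x\ne 0$. At a fixed point of $\sigma$ the two factors have the same order, which must be zero. So $xv$ trivializes $U^{-n}$.
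\end{prf}

\begin{rmk} For $n=3$ the Hessian is a multiple of $\mu$, and we recover Hitchin's result that $\cG_3(q)$ is the $3$-torsion subgroup. The expression for $f$ has the same shape as the coordinates on the symplectic singularities ${\mathcal Y}(n)$ of \cite{BBF}. For related descriptions of torsion line bundles on double covers see \cite{CP}.
\end{rmk}

\section{Monodromy}
\subsection{Vanishing cycles}\label{cycles}
Let $\alpha\in H^0(\Sigma,K)$ have simple zeros $p_1,\dots,p_{2g-2}$, in any fixed order. Choose small disjoint discs $\Delta_j$ around them, all inside a larger disc $\Delta$. If $q\in B^{\circ}$ is close to $\alpha^2$, it has two zeros in each $\Delta_j$. Outside the $\Delta_j$ the curve $S$ consists of an upper sheet, on which $x$ is close to $\alpha$, and a lower sheet.

Thus $S$ is the connected sum of two copies of $\Sigma$ and the hyperelliptic surface obtained by capping off $\pi^{-1}(\Delta)$. Correspondingly there is an orthogonal decomposition
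$$H_1(S,\Z)=H_1(\Sigma,\Z)_+\oplus H_1(\Sigma,\Z)_-\oplus\Lambda_0.$$
The kernel $\Lambda$ of $\pi_*$ is generated by $\Lambda_0$ and the classes $a_+-a_-$ for $a\in H_1(\Sigma,\Z)$, and $\Lambda\otimes\Q=H_1(P_q,\Q)$. Let $\delta_j\in\Lambda_0$ be the lift of $\partial\Delta_j$ to the upper sheet, so that $\sum\delta_j=0$.

An {\it arc} is an embedded path which joins two zeros of $q$ and avoids the others. Its inverse image is a loop, whose class $c\in\Lambda$ defines a transvection $T_c(v)=v+(v\cdot c)c$. Let $\Gamma$ be the image of $\pi_1(B^{\circ})$ acting on $H_1(S,\Z)$. Baraglia and Schaposnik \cite[Theorem 1.1]{BS} show that $\Gamma$ contains $T_c$ for every arc. We use this only for $g\ge 3$. In genus $2$ the zeros of $q$ move in pairs and we argue directly.

\begin{lemma}\label{gens}
The group $\Gamma$ contains $T_{\delta_1}^2$. The lattice $\Lambda$ is generated by $\delta_1$ and finitely many classes $c$ with $c\cdot\delta_1=1$ and $T_c\in\Gamma$.
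\end{lemma}
\begin{prf} Let $g\ge3$. The class $\delta_1$ comes from an arc inside $\Delta_1$. For the classes $c$ take arcs which start in $\Delta_1$ and cross its boundary once. Those inside $\Delta$ generate $\Lambda_0$ together with $\delta_1$, and leading an arc around a handle adds $a_+-a_-$ to its class modulo $\Lambda_0$.

For $g=2$ write $\Sigma$ as $y^2=\prod_1^6(z-z_i)$ and, up to a constant, $q=(z-z')(z-z'')dz^2/y^2$ with $z'$ close to $z''$. By the Picard--Lefschetz formula, exchanging $z'$ and $z''$ gives $T_{\delta_1}T_{\delta_2}=T_{\delta_1}^2$. Join $z'$ to the $z_i$ by six paths which meet each other, and the segment $[z',z'']$, only at $z'$. Each lifts to an arc from $\Delta_1$ to $\Delta_2$, with class $c_i$, and moving $z'$ along the path and around $z_i$ gives $T_{c_i}$. Taking the part of a cycle on the upper sheet identifies $\Lambda/\Z\delta_1$ with $H_1(\Sigma,\{p_1,p_2\};\Z)$. The six arcs generate this group, because they cut $\Sigma$ into two discs.
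\end{prf}

\begin{lemma}\label{simple}
Every subgroup of finite index in $\Gamma$ acts irreducibly on $\Lambda\otimes\Q$.
\end{lemma}
\begin{prf} The subgroup contains non-zero powers of the transvections in Lemma \ref{gens}. A non-zero invariant subspace is not orthogonal to all the generators, so it contains one of them. It then contains $\delta_1$, and hence all of them.
\end{prf}

\subsection{Orbits of torsion points}
For each $k$ the $k$-torsion points form a finite unramified cover of $B^{\circ}$. We call its connected components {\it torsion components}. A torsion point $U\in P_q$ has a flat unitary connection, and we write its holonomy as $\exp(-2\pi i\chi)$ with $\chi:H_1(S,\Z)\to\Q/\Z$. The torsion components correspond to the $\Gamma$-orbits of these characters.

Let $\nu$ be the order of the cyclic group $\chi(\Lambda)$. It is constant on each component. Note that $\nu\le2$ if and only if $U^2$ is pulled back from $\Sigma$.

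\begin{prp}\label{normal}
A torsion component with $\nu\ge3$ contains a point of $P_q$ of one of the following types.
\begin{itemize}
\item[(A)] $\chi(\delta_j)=1/n$ for $j\le g-1$ and $\chi(\delta_j)=-1/n$ for $j\ge g$, where $n\ge3$ and $n$ divides $\nu$.
\item[(B)] $g\ge3$, $\chi(\delta_1)=3/4$, $\chi(\delta_2)=1/4$ and $\chi(\delta_j)=1/2$ for $j\ge 3$.
\end{itemize}
\end{prp}
\begin{prf} Identify $\chi(\Lambda)$ with $\Z/\nu$. Suppose a prime $p$ divides both $\nu$ and $\chi(\delta_1)$. Then one of the classes $c$ of Lemma \ref{gens} has $\chi(c)$ prime to $p$. Compose $\chi$ with $T_c^k$, where $k$ is the product of the other prime factors of $\nu$. This makes $\chi(\delta_1)$ prime to $p$ and does not change it modulo those other primes. So we may assume that $\chi(\delta_1)$ generates $\Z/\nu$.

Let $g=2$ and fix one class $c$. A power of $T_{\delta_1}^2$ makes $\chi(c)$ equal to $1$ or $2$ in $\Z/\nu$, and then a power of $T_c$ makes $\chi(\delta_1)$ equal to $1$. Since $\delta_2=-\delta_1$, this is type (A) with $n=\nu$.

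Let $g\ge3$. On the unimodular lattice $\Lambda_0$ the character has order $\nu$, so it is $1/\nu$ times the pairing with a primitive vector $v$. Now $\Lambda_0/2\Lambda_0$ is the group of even subsets of the zeros of $q$ modulo complements, an arc corresponding to its endpoints. The transvections of the arcs in $\Delta$ generate a group which acts on these subsets by all permutations and which, by A'Campo's theorem \cite{AC}, contains the level $2$ congruence subgroup of $Sp(\Lambda_0)$. The latter is transitive on the primitive vectors in a given class modulo $2$. So if $v$ reduces to a subset with $2\ell$ elements, $1\le\ell\le g-1$, we may replace it by any primitive vector with the same $\ell$.

Using arcs between the discs, choose $w\in\Lambda_0$ with $w\cdot\delta_j=1$ for $j\le g-1$ and $w\cdot\delta_j=-1$ for $j\ge g$. If $\nu\ne4$, put $n=\nu$ for $\nu$ odd and $n=\nu/2$ for $\nu$ even. Choose $k$ with $2k/\nu=1/n$ in $\Q/\Z$ and take
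$$v=2kw+\delta_1+\dots+\delta_{\ell}.$$
This is primitive, because $v\cdot\delta_1=2k$ and $\delta_1+\dots+\delta_{\ell}$ is primitive. It gives type (A). If $\nu=4$, let $w'$ be the class of an arc in $\Delta$ from $\Delta_1$ to $\Delta_2$ which avoids the other discs, with $w'\cdot\delta_1=1$. Then $v=2w+w'+\delta_3+\dots+\delta_{\ell+1}$ is primitive, since $v\cdot\delta_2=1$, and gives type (B).
\end{prf}

\section{Spinors at torsion points}
\subsection{The theta divisor}\label{thetasec}
Let $\Theta\subset J$ be the set of $\xi$ for which $\xi K^{1/2}$ has a non-zero section. It is irreducible and symmetric, and no non-zero translation preserves it. For generic $\xi\in\Theta$ the bundles $\xi K^{1/2}$ and $\xi^{-1}K^{1/2}$ each have one section up to scale. We call these $\psi_+$ and $\psi_-$, and write their divisors as
$$D_+=p_1+\dots+p_{g-1},\qquad D_-=p_g+\dots+p_{2g-2}.$$
The Gauss map $\xi\mapsto D_++D_-\in|K|$ is generically finite. Its degree is the number $\kappa$ of the Introduction \cite{An}. In particular the $p_j$ are distinct for generic $\xi$.

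Write $[k]$ for multiplication by $k$ on $J$, and $J[k]$ for its kernel. We shall twice use the standard fact that
\begin{equation}
\mbox{$\Theta$ contains no coset of $J[k]$ for $k\ge2$.}
\label{coset}
\end{equation}
Otherwise the translates of $[k]^*\Theta$ by $J[k^2]$ would have a common point. But they span a complete linear system, by the irreducibility of the theta group representation \cite{Mum}, and this system has no base points.

\begin{lemma}\label{theta}
Fix $\tau\in J$, $n\ge3$ and an odd integer $j$. For generic $\xi\in\Theta$ the following hold.
\begin{itemize}
\item[(A)] If $N^n\cong\xi^{n-2}\tau$ and $N^j\in\Theta$, then $n=3$, $j=\pm3$ and $\tau$ is trivial.
\item[(B)] If $g\ge3$ and $N^4\cong\tau(p_2-p_1)$, then $N^j\notin\Theta$.
\end{itemize}
\end{lemma}
\begin{prf} (A) The existence of such an $N$ is a closed condition on $\xi$. Suppose it always holds. Then $[n]\Theta$ is a translate of $[j(n-2)]\Theta$. Since no translation preserves $\Theta$, the map $[k]$ is birational from $\Theta$ to its image, which therefore has homology class $k^{2g-2}[\Theta]$. So $n=|j|(n-2)$, and as $j$ is odd, $n=|j|=3$. But then $\xi\tau\in\Theta$ for all $\xi\in\Theta$, so $\tau$ is trivial.

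(B) The triples $(p_1,p_2,N)$ form an unramified cover of $\Sigma\times\Sigma$. It is connected because $H_1(\Sigma,\Z)\to H_1(J,\Z)$ is onto. On each fibre $N^j$ runs through a coset of $J[4]$. By (\ref{coset}), the condition $N^j\in\Theta$ defines a proper closed subset, whose image in $\Sigma\times\Sigma$ is again proper.
\end{prf}

\subsection{Limits of torsion points}\label{limits}
Let $\cT$ be a torsion component with $\nu\ge3$. Choose a generic $\xi\in\Theta$, a one-form $\alpha$ with divisor $D_++D_-$, and $q_1\in B$ which is non-zero at every $p_j$. For small $s>0$ take the point $U\in\cT$ over $\alpha^2+sq_1$ given by Proposition \ref{normal}. Let it vary continuously with $s$, and with $q_1$ in a small ball. Let $\rho_j\in(0,1)$ represent $\chi(\delta_j)$, put $n=4$ in type (B), and set $\epsilon=s^{1/n}$. The limit which follows is of the kind familiar from the theory of roots of line bundles on nodal curves \cite{CCC}. We need its explicit form.

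\begin{prp}\label{limit}
The bundles $V_{\epsilon}=\pi_*U\otimes K^{1/2}$ extend to a holomorphic family over a disc around $\epsilon=0$, with $V_0=N\oplus N^{-1}$. In type (A), $N^n\cong\xi^{n-2}\tau$, and in type (B), $N^4\cong\tau(p_2-p_1)$, where the order of $\tau\in J$ divides that of $U$.
\end{prp}
\begin{prf} Away from the zeros of $\alpha$, the restrictions of $U$ to the two sheets are mutually dual flat bundles $U_+,U_-$ which do not depend on $s$ or $q_1$.

Let $z$ be a coordinate on $\Delta_j$ centred at $p_j$. The zeros of $\alpha^2+sq_1$ there are $z_0\pm2\sqrt{t_j}$, where $z_0$ and $t_j$ are holomorphic in $s$ and
$$z_0=O(s),\qquad t_j=\lambda_jq_1(p_j)s+O(s^2)$$
for a constant $\lambda_j\ne0$. So $\pi^{-1}(\Delta_j)$ is an annulus with a coordinate $u$ such that $z=z_0+u+t_j/u$. Near $\partial\Delta_j$ we have $u=z+O(s)$ on the upper sheet and $t_j/u=z+O(s)$ on the lower.

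Write $\rho=\rho_j$ and let $\zeta$ be a many-valued flat section of $U$ on the annulus. Then $u^{\rho}\zeta$ is single-valued. Since $1,u^{-1}$ is a basis of $\pi_*\cO_S$, the sections
$$u^{\rho}\zeta,\qquad t_j^{1-\rho}u^{\rho-1}\zeta$$
form a frame of $\pi_*U$ on $\Delta_j$. Near $\partial\Delta_j$ we also have the frames $z^{\rho}\zeta$ of $U_+$ and $z^{1-\rho}\zeta$ of $U_-$, which do not depend on the parameters. In terms of these, the frame of $\pi_*U$ is given by the columns of
\begin{equation}
G_j=\begin{pmatrix}1&t_j^{1-\rho}/z\\ t_j^{\rho}/z&1\end{pmatrix}+O(s),
\label{glue}
\end{equation}
for a continuous choice of the powers of $t_j$. This is holomorphic in $\epsilon$ and is the identity at $\epsilon=0$.

The limit of $\pi_*U$ is therefore $\bar U_+\oplus\bar U_-$, where $\bar U_{\pm}$ are the extensions of $U_{\pm}$ to $\Sigma$ defined by $z^{\rho}\zeta$ and $z^{1-\rho}\zeta$. From these frames we read off
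$$\bar U_+\bar U_-\cong\cO(-\textstyle\sum p_j)\cong K^{-1},\qquad \bar U_+^n\cong\tau(-\sum n\rho_jp_j),$$
where $\tau$ is the flat extension of $U_+^n$. Put $N=\bar U_+K^{1/2}$ and substitute the values of $\rho_j$.
\end{prf}

\subsection{The case $\nu\ge3$}
In this case there are generically no spinors at all, whatever their moment map.

\begin{thm}\label{vanish}
Let $m\ge5$ be odd and let $\cT$ be a torsion component with $\nu\ge3$. Then $H^0(\Sigma,S^mV\otimes K^{1/2})=0$ at a generic point of $\cT$.
\end{thm}
\begin{prf} Since $\cT$ is irreducible, it is enough to find one such point. There are finitely many possibilities for $n$, $\tau$ and odd $|j|\le m$, so we may choose $\xi$ to satisfy Lemma \ref{theta} for all of them. Then $S^mV_0\otimes K^{1/2}=\bigoplus N^jK^{1/2}$ has no sections, and semicontinuity finishes the proof, unless we are in type (A) with $n=3$ and $N^3\cong\xi$.

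In that case the spinors of $V_0$ are spanned by $\psi_+e_3$ and $\psi_-e_{-3}$. We show that for a suitable $q_1$ none survives to second order. Modulo $\epsilon^3$ the matrix (\ref{glue}) is
$$\exp\frac{\epsilon r_jF+\epsilon^2r_j^2E}{z}\quad\mbox{on $D_+$},\qquad \exp\frac{\epsilon r_jE+\epsilon^2r_j^2F}{z}\quad\mbox{on $D_-$},$$
where $r_j^3=\lambda_jq_1(p_j)$.

Suppose $V_{\epsilon}$ has a non-zero spinor for all small $\epsilon>0$. By coherence of the direct image there is a holomorphic family of spinors
$$\psi=\psi^{(0)}+\epsilon\psi^{(1)}+\epsilon^2\psi^{(2)}+\dots,\qquad\psi^{(0)}\ne0.$$
The coefficients are sections of $S^mV_0\otimes K^{1/2}$ outside the discs, and $G_j^{-1}\psi$ extends holomorphically over $\Delta_j$. In particular $\psi^{(1)}$ and $\psi^{(2)}$ extend meromorphically. Assume that $\psi^{(0)}_3=\psi_+$; the case $\psi^{(0)}_{-3}\ne0$ is symmetrical. Separating weights in $G_j^{-1}\psi$ gives the following, up to non-zero constants depending only on the basis $e_i$.
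\begin{itemize}
\item $\psi^{(1)}_1$ is regular on $D_-$, and on $D_+$ has the polar part of $r_j\psi_+/z$. Since $\psi_+$ vanishes on $D_+$, it is a holomorphic section of $NK^{1/2}$, and so is zero.
\item $\psi^{(1)}_5$ is regular on $D_+$, and on $D_-$ has the polar part of $r_j\psi_+/z$. This component exists because $m\ge5$.
\item $\psi^{(2)}_3$ has the polar part of $r_j\psi^{(1)}_5/z$ on $D_+$, and that of $r_j\psi^{(1)}_1/z=0$ on $D_-$.
\end{itemize}
The residue theorem for the one-form $\psi^{(2)}_3\psi_-$ now gives
\begin{equation}
\sum_{p_j\in D_+}r_j\,\psi^{(1)}_5(p_j)\,\psi_-(p_j)=0.
\label{res}
\end{equation}

Write $r=(r_+,r_-)$, separating the indices in $D_+$ and $D_-$. As $N^5K^{1/2}$ has no cohomology, $r_-\mapsto\psi^{(1)}_5$ is an isomorphism from $\C^{g-1}$ to $H^0(\Sigma,N^5K^{1/2}(D_-))$. Restriction of this space to $D_+$ is injective, because $N^5K^{1/2}(D_--D_+)\cong N^{-1}K^{1/2}$ has no sections. So the left hand side of (\ref{res}) is a nondegenerate bilinear form in $r_+$ and $r_-$.

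The values $q_1(p_j)$ are subject to exactly one linear relation, given by the residues of $q_1/\alpha$. So as $q_1$ varies in its ball, $r$ fills an open subset of a hypersurface $\sum\lambda_j'r_j^3=0$, with all $\lambda_j'\ne0$. Rescaling $r_-$ is transverse to this hypersurface on a dense subset, and it preserves (\ref{res}). If (\ref{res}) held for an open set of $q_1$, it would therefore hold identically in $r$, which it does not. We can thus choose $q_1$ for which (\ref{res}) and its symmetrical counterpart both fail.
\end{prf}

\subsection{The case $\nu\le2$}
Here spinors may exist, and we have to use the moment map.

\begin{prp}\label{two}
Let $m$ be odd. For generic $q$, the set $\cG_m(q)$ contains no torsion point with $\nu\le2$ other than the origin.
\end{prp}
\begin{prf} We show that such points depend on fewer than $3g-3$ parameters. We have $U^2\cong\pi^*\eta$, and taking norms shows that $\eta^2$ is trivial. The isomorphism $\sigma^*U\cong U\pi^*\eta$ gives an isomorphism $V\to V\otimes\eta$ which anticommutes with $\Phi$. By stability its square is a scalar, and $\Phi$ interchanges its two eigenlines.

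\noindent 1. Suppose $\eta$ is trivial. Then $V=N\oplus N^{-1}$, $\Phi=bE+cF$ and $q=bc$, and we may take $k=\deg N$ with $0\le k\le g-1$. By (\ref{mu}), $c$ is a combination of the products $\psi_i\psi_j$ with $i+j=-2$. If $\psi_{-j}=0$ for all $j\ge3$ then $c$ is a multiple of $\psi_{-1}^2$. Its zeros are simple, so it has none, $N\cong K^{1/2}$, and we are at the origin. Otherwise $N^{-j}K^{1/2}$ has a section for some $j\ge3$, which confines $N$ to a set of dimension at most $g-1-jk$.

Suppose $N^2$ is non-trivial. The divisor of $c$ has degree $2g-2-2k$ and determines $N$ up to a finite choice, while $b$ lies in a space of dimension $g-1+2k$. This makes $3g-3$ parameters in all. The classes of all effective divisors of that degree form a set of dimension $\min(g,2g-2-2k)>g-1-jk$. So the divisor of $c$ is constrained and there are fewer parameters.

If $N^2$ is trivial there are $2g-1$ parameters, and only $g=2$ needs attention. Then all the $\psi_j$ are multiples of one section of the degree one bundle $NK^{1/2}$. So $\Phi$ has a zero, which is impossible.

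\noindent 2. Suppose $\eta$ is non-trivial, and let $\tilde\Sigma$ be the corresponding unramified double cover, of genus $2g-1$. The pull-back of $V$ is $N\oplus N^{-1}$, with the summands interchanged by the covering involution. So $V$ is the direct image of $N$, $\Nm N\cong\eta$, and $\Phi$ is determined by $b\in H^0(\tilde\Sigma,N^2K)$. A non-zero spinor gives an effective divisor in some class $N^jK^{1/2}$ with $j$ odd. Its norm lies in $|K\eta|\cong\PP^{g-2}$, so $N$ depends on at most $g-2$ parameters. If $N^2$ is non-trivial then $b$ contributes $2g-2$ more, making $3g-4$.

If $N^2$ is trivial there are again $2g-1$ parameters and we may assume $g=2$. Now $N$ is invariant under the involution, so it is pulled back from some $N_0$ with $N_0^2\cong\eta$, and $V=N_0\oplus N_0^{-1}$. A non-zero spinor gives $N_0^jK^{1/2}\cong\cO(p)$ and hence $2p\in|K\eta|$. But the only divisor in $|K\eta|$ is a sum of two distinct Weierstrass points.
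\end{prf}

\section{Spinors near a direct sum}
We now produce points of $\cG_m(q)$ other than the origin. Let $m\ge5$, and fix an odd integer $d$ with $3\le d\le m-2$.

\subsection{The choice of line bundle}
Put $\Theta_d=[d]^{-1}\Theta$. For $N\in\Theta_d$ let $\psi_{\pm}$ and $p_j$ be as in Section \ref{thetasec}, with $\xi=N^d$.

\begin{lemma}\label{Y}
The divisor $\Theta_d$ is irreducible. It has a smooth, non-empty Zariski open subset $Y$, invariant under $N\mapsto N^{-1}$, on which:
\begin{itemize}
\item[(i)] $N^2$ is non-trivial, $h^0(N^{\pm d}K^{1/2})=1$, and $h^0(N^jK^{1/2})=0$ for all other odd $j$ with $|j|\le m$;
\item[(ii)] the $p_j$ are distinct and the map $N\mapsto D_++D_-\in|K|$ is unramified;
\item[(iii)] no non-zero section of $N^2K$ or $N^{-2}K$ vanishes at $g-1$ of the $p_j$.
\end{itemize}
\end{lemma}
\begin{prf} The pull-back of $[d]$ by $\Sigma^{g-1}\to\Theta$ is smooth and connected, as in Lemma \ref{theta}, so its image $\Theta_d$ is irreducible. The same holds for each $\Theta_j$, and these have distinct classes for distinct $|j|$. So (i) holds generically. So does (ii), since the Gauss map is generically finite.

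For (iii), consider a component $Z$ of the cover of a Zariski open subset of $\Theta$ obtained by ordering the points of $D_+$ and of $D_-$. If $\Sigma$ is not hyperelliptic, the monodromy of a canonical divisor is the full symmetric group \cite[Chapter III]{ACGH}, so $Z$ is Galois with group a product of two symmetric groups. If $\Sigma$ is hyperelliptic, $D_-$ is conjugate to $D_+$ and the group is a single symmetric group. Neither has a non-trivial quotient of odd order. The cover $\Theta_d\to\Theta$ is Galois with group $J[d]$, of odd order, so $Z\times_{\Theta}\Theta_d$ is irreducible.

On this variety choose $g-1$ of the labelled points, with sum $D$. That $N^2K(-D)$ has a section is a closed condition. By (\ref{coset}) it does not always hold, since over a point of $Z$ the bundle $N^2$ runs through a coset of $J[d]$. The same applies to $N^{-2}$.
\end{prf}

\subsection{A local model}\label{model}
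Fix a metric on $\Sigma$ and give each $N\in Y$ its flat Hermitian metric. Normalize $\langle e_d,e_{-d}\rangle=1$ and put $\Psi_{\pm}=\psi_{\pm}e_{\pm d}$. These span the spinors of $N\oplus N^{-1}$. Since $d\ge 3$, (\ref{mu}) gives
$$\mu(\Psi_++\Psi_-)=\alpha H,\qquad \alpha=d\cdot\psi_+\psi_-.$$
Deform the bundle to $V_A$, with $\bar\partial_A=\bar\partial+A$ and $A=hH+\beta E+\gamma F$. Here $h,\beta,\gamma$ are harmonic $(0,1)$-forms with values in $\cO,N^2,N^{-2}$, lying in spaces of dimensions $g,g-1,g-1$.

As in \cite{H}, the bilinear form $\int_{\Sigma}\langle\bar\partial_A\psi,\psi'\rangle$ on smooth sections is symmetric, and its kernel is the space of spinors. Let $C$ be the $L^2$-orthogonal complement of $\Psi_+,\Psi_-$. For small $A$ there are unique sections $\Psi_{\pm}(A)\in\Psi_{\pm}+C$ orthogonal to $C$ for this form, namely $(1+\bar\partial^{-1}A)^{-1}\Psi_{\pm}$, where $\bar\partial^{-1}$ is the Green operator. They are holomorphic in $A$. Write the matrix of the form on them as
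$$\begin{pmatrix}R_+&Q\\ Q&R_-\end{pmatrix}.$$
For $y\in\C^*$ consider
\begin{equation}
\psi=y\left(\Psi_+(A)+\Psi_-(A)\right).
\label{psi}
\end{equation}
Then $\bar\partial_A\psi$ lies in the two-dimensional annihilator of $C$, with coordinates $y(Q+R_+)$ and $y(Q+R_-)$. So $\psi$ is a spinor precisely when both vanish.

The automorphism $\diag(\lambda,\lambda^{-1})$ acts by $(h,\beta,\gamma)\mapsto(h,\lambda^2\beta,\lambda^{-2}\gamma)$. Under this $\C^*$-action $Q$ is invariant and $R_{\pm}$ is multiplied by $\lambda^{\mp2d}$. Give $h$ degree $2$ and $\beta,\gamma$ degree $1$. Then every term of $R_{\pm}$ has degree at least $d\ge3$, and the lowest part of $Q$ is $\int h\wedge\alpha$ plus a term bilinear in $\beta,\gamma$. So $Q=0$ is a smooth hypersurface with coordinates $(h',\beta,\gamma)$, where $h'$ is the orthogonal projection of $h$ to the annihilator of $\alpha$. Let $\bar R_{\pm}(h',\beta,\gamma)$ be the restriction of $R_{\pm}$ to it. Let $o_{\pm}(N)$ be the lowest degree of a term of $\bar R_{\pm}$, or $\infty$ if there is none.

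\begin{lemma}\label{orders}
Outside a nowhere dense closed subset of $Y$, in the classical topology, $o_+=o_-$.
\end{lemma}
\begin{prf} The dimensions of all the cohomology groups involved are constant on $Y$. So the harmonic spaces and Green operators, and hence the coefficients of $\bar R_+$, can locally be taken to depend real-analytically on $N$. As $Y$ is connected, $o_+$ takes its minimum value outside a proper real-analytic subset. Interchanging the summands of $N\oplus N^{-1}$ shows that $o_-(N)=o_+(N^{-1})$.
\end{prf}

Assume from now on that $o_+=o_-=o$. The equation $Q+R_+=0$ defines a smooth hypersurface ${\mathcal X}$, again with coordinates $(h',\beta,\gamma)$. Writing $R_{\pm}=\bar R_{\pm}+QW_{\pm}$, where $W_{\pm}(0)=0$, we find on ${\mathcal X}$
\begin{equation}
Q+R_-=\bar R_--\frac{1+W_-}{1+W_+}\,\bar R_+.
\label{obs}
\end{equation}
If $o=\infty$ this is identically zero. Otherwise its lowest part is $R_-^0-R_+^0$, where $R^0_{\pm}\ne0$ is the part of $\bar R_{\pm}$ of degree $o$.

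\subsection{The quadratic differential}
\begin{prp}\label{local}
Let $N\in Y$ satisfy $o_+=o_-$, and let $q_1\in B$ be generic. For all small $\epsilon\ne0$ there are at least $\binom{2g-4}{g-2}$ pairs $(V,\psi)$, with the bundles $V$ semistable and mutually non-isomorphic, such that $\psi$ is a spinor and
$$-\det\mu(\psi)=\alpha^2+\epsilon^2q_1.$$
The Higgs bundles $(V,\mu(\psi))$ tend to $(N\oplus N^{-1},\alpha H)$ as $\epsilon\to0$.
\end{prp}
\begin{prf} Take the point of ${\mathcal X}$ with coordinates $(\epsilon^2h',\epsilon\beta,\epsilon\gamma)$, and put $y=1+\epsilon^2y'$ in (\ref{psi}). Then $h=O(\epsilon^2)$ and $\bar\partial_A\psi=O(\epsilon^3)$. We expand the entries (\ref{mu}) of $\mu(\psi)$ in $\epsilon$.

The $d$th roots of unity fix $\Psi_{\pm}$, so in each term of $a$ the degrees in $\beta$ and in $\gamma$ are congruent modulo $d$. Hence
$$a=\alpha+\epsilon^2\left(\dot\alpha(h',y')+a_2(\beta,\gamma)\right)+O(\epsilon^3)$$
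with $\dot\alpha$ linear and $a_2$ bilinear. When $\beta=\gamma=0$ we are moving $N$ in $\Theta_d$ and rescaling the spinor. So $\dot\alpha$ is an isomorphism onto $H^0(\Sigma,K)$, by Lemma \ref{Y}(ii).

The coefficient of $\epsilon$ in $\psi$ is
$$\phi_+Ee_d+\phi_-Ee_{-d}+\phi'_+Fe_d+\phi'_-Fe_{-d},$$
where $\bar\partial\phi_{\pm}=-\beta\psi_{\pm}$ and $\bar\partial\phi'_{\pm}=-\gamma\psi_{\pm}$. These equations have unique solutions by Lemma \ref{Y}(i). They imply that
$$\omega=\psi_-\phi_+-\psi_+\phi_-,\qquad\omega'=\psi_-\phi'_+-\psi_+\phi'_-$$
are holomorphic sections of $N^2K$ and $N^{-2}K$. If $\omega=0$ then $\phi_+/\psi_+=\phi_-/\psi_-$ is smooth, as $\psi_+$ and $\psi_-$ have no common zero. Then $\beta$ is exact, and so zero. Comparing dimensions, $\beta\mapsto\omega$ is an isomorphism onto $H^0(\Sigma,N^2K)$, and similarly for $\gamma\mapsto\omega'$.

Put $k=(m-d)(m+d+2)/4$ and $k'=k+d$. Both are non-zero because $d<m$. On $e_d,e_{-d}$ the operator $FE$ has eigenvalues $k,k'$, and $EF$ has eigenvalues $k',k$. Therefore
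\begin{align*}
b&=2\epsilon(k\psi_-\phi_+-k'\psi_+\phi_-)+O(\epsilon^2),\\
c&=2\epsilon(k'\psi_-\phi'_+-k\psi_+\phi'_-)+O(\epsilon^2).
\end{align*}
It follows that $-\det\mu(\psi)=\alpha^2+\epsilon^2q_2+O(\epsilon^3)$, where $q_2$ is $2\alpha\dot\alpha$ plus a term bilinear in $\beta,\gamma$. It is holomorphic since $\bar\partial_A\psi=O(\epsilon^3)$. At each $p_j$ one of $\psi_{\pm}$ vanishes, and in either case we find $q_2=4kk'\omega\omega'$ there. So
\begin{equation}
q_2\equiv4kk'\omega\omega'\quad\mbox{modulo }\alpha H^0(\Sigma,K).
\label{q2}
\end{equation}

By Lemma \ref{Y}(iii), a product of non-zero sections $\omega,\omega'$ cannot vanish at all $2g-2$ points $p_j$. So (\ref{q2}) defines a morphism
$$\PP^{g-2}\times\PP^{g-2}\to\PP(B/\alpha H^0(\Sigma,K))=\PP^{2g-4}$$
given by sections of $\cO(1,1)$. It is therefore finite and surjective, of degree $\binom{2g-4}{g-2}$. Once $q_2=q_1$ holds modulo $\alpha H^0(\Sigma,K)$, there is a unique $(h',y')$ which makes it hold exactly.

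For generic $q_1$ the solutions $(h',y',\beta,\gamma)$ of $q_2=q_1$ thus form $\binom{2g-4}{g-2}$ orbits of $\C^*$, along which $q_2$ is a submersion and $\beta,\gamma\ne0$. If $o$ is finite, these orbits avoid the invariant hypersurface $R^0_+R^0_-=0$, whose image has dimension at most $3g-4$. Along each of them $R_-^0-R_+^0$ is a combination of $\lambda^{2d}$ and $\lambda^{-2d}$ with non-zero coefficients, and so has a simple zero.

Let $\Pi$ be the orthogonal projection from smooth to holomorphic quadratic differentials. The equations
$$\epsilon^{-2}\,\Pi\left(-\det\mu(\psi)-\alpha^2\right)=q_1,\qquad\epsilon^{-o}(Q+R_-)=0$$
are holomorphic at $\epsilon=0$, and each orbit contains a nondegenerate solution there. The implicit function theorem extends it to small $\epsilon$. If $o=\infty$ we omit the second equation and use only that $q_2$ is a submersion. In both cases $\psi$ is then a spinor, so $\Pi$ can be dropped. The bundles are semistable because they are close to $N\oplus N^{-1}$.

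Suppose two of these families, starting from $(\beta,\gamma)$ and $(\tilde\beta,\tilde\gamma)$, give isomorphic bundles for a sequence $\epsilon\to0$. Then there is a holomorphic family of homomorphisms between them whose value at $\epsilon=0$ is a non-zero matrix $\diag(\lambda_1,\lambda_2)$. To first order this forces $\lambda_2\tilde\beta=\lambda_1\beta$ and $\lambda_1\tilde\gamma=\lambda_2\gamma$, so the two orbits are the same.
\end{prf}

\section{The generic fibre}
We need the following theorem of Gao and Habegger \cite[Theorem 1.1]{GH}. Let ${\mathcal A}$ be an abelian scheme of relative dimension $r\ge1$ over a smooth irreducible quasi-projective complex variety, and let $X\subset{\mathcal A}$ be an irreducible closed subvariety such that $\bigcup_k[k]X$ is Zariski dense in ${\mathcal A}$. If the torsion points of $X$ are Zariski dense in $X$, then $\dim X\ge r$.

\begin{thm}\label{main}
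Let $\Sigma$ be any curve of genus $g\ge2$, with any choice of $K^{1/2}$, and let $m\ge5$ be odd. For all $q$ in a non-empty Zariski open subset of $B^{\circ}$, the set $\cG_m(q)$ is finite and contains the origin, and all its other points have infinite order in $P_q$. The number of these other points is at least
$$\kappa\binom{2g-4}{g-2}\sum_{\substack{3\le d\le m-2\\ d\ {\rm odd}}}d^{2g},$$
where $\kappa=2^{g-1}$ if $\Sigma$ is hyperelliptic and $\kappa=\binom{2g-2}{g-1}$ otherwise.
\end{thm}
\begin{prf} Finiteness and the presence of the origin were shown in Section \ref{moment}.

For the bound, choose $\alpha$ outside a nowhere dense subset of $H^0(\Sigma,K)$, so that for each $d$ there are $\kappa d^{2g}$ points $N\in\Theta_d$ over its divisor, all lying in $Y$ and satisfying $o_+=o_-$. By Lemma \ref{Y}(i) the points for different $d$ are different. For each, scale $\psi_+$ so that $d\cdot\psi_+\psi_-=\alpha$, and apply Proposition \ref{local} with a single generic $q_1$. For small $\epsilon\ne0$ the differential $\alpha^2+\epsilon^2q_1$ then lies in the open set where $\cG_m(q)$ has its generic cardinality. Different $N$ give different points of $\cG_m(q)$, since the limits $(N\oplus N^{-1},\alpha H)$ are distinct in the moduli space. None is the origin, whose underlying bundle is unstable.

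It remains to exclude torsion. Let $X$ be an irreducible component of the closure of $\cG_m$ in $\cP$ which dominates $B^{\circ}$ and is not the zero section. It has dimension $3g-3$. If it consisted of $k$-torsion points for some $k$, it would be a torsion component whose generic point lies in $\cG_m$. This contradicts Theorem \ref{vanish} if $\nu\ge3$, and Proposition \ref{two} if $\nu\le2$.

Let $B_1$ be the intersection of $B^{\circ}$ with an affine hyperplane not containing $0$. The map $(\lambda,q)\mapsto\lambda^2q$ makes $\C^*\times B_1$ an unramified double cover of a Zariski open subset of $B^{\circ}$. Rescaling $\Phi$ preserves both $X$ and the group structure. So $\cP$ and $X$ pull back to $\C^*\times\cP_1$ and $\C^*\times X_1$, where $\cP_1,X_1$ are their restrictions to $B_1$.

The monodromy group of $\cP_1$ has finite index in $\Gamma$, so by Lemma \ref{simple} its geometric generic fibre is a simple abelian variety. Each component of $X_1$ dominates $B_1$ and gives a point of infinite order in that fibre, so its multiples are Zariski dense in $\cP_1$. But it has dimension $3g-4$, and the fibres have dimension $3g-3$. By the theorem of Gao and Habegger its torsion points are not Zariski dense.

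The torsion points of $X$ therefore lie in a subvariety of dimension less than $3g-3$, whose image in $B$ is not dense. Remove from $B^{\circ}$ the closures of these finitely many images, and of the images of the components which do not dominate.
\end{prf}

\begin{rmks}

\noindent 1. Here is where the proof of Proposition 3 of \cite{H} breaks down for $m=2k-1\ge5$. In the notation used there, the coefficients $a_j$ for $j\le k$ are non-zero multiples of $us^jx^{k-j}$, and the next one must solve $\bar\partial a_{k+1}={\rm const}\cdot\bar\partial(us^{k+1})/x$. The obstruction is the image of the nowhere vanishing section $us^{k+1}|_D$ under the connecting homomorphism
$$H^0(D,U^{-3})\to H^1(S,U^{-3}\pi^*K^{-1}),$$
where $D$ is the ramification divisor. This map is injective unless $U^3$ is trivial. The case $m=3$ is unaffected.

\noindent 2. For $m=3$ the set $\cG_m(q)$ has $3^{6g-6}$ points. For $m\ge5$ we have not determined the exact number. The bound counts only some of the points which tend to direct sums as $q\to\alpha^2$, and we do not expect it to be sharp.
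\end{rmks}

\end{document}
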